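# Scalar field dark matter and dark energy: The nonlinear fluid limit of the hybrid dark sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hybrid model of the dark sector, dark matter is a heavy scalar field whose mass is set by a light dark energy field. The model is compared with data by replacing the heavy field with a coupled pressureless fluid, a step that rests on a WKB argument for the homogeneous background. In this paper, we prove the replacement in full general relativity, assuming no symmetry, weak coupling, slow roll or small perturbations. The error is of first order in the inverse dark matter mass, and this rate is optimal. For the dark sector alone, with a flat dark energy potential and nearly homogeneous data, the estimate holds uniformly for all future times. In that case the accelerated expansion never ends.

## I. Introduction

The ΛCDM model accounts for most cosmological observations, but it does not tell us what dark matter (DM) and dark energy (DE) are. Van de Bruck, Poulot and Teixeira [1] proposed that they are the two fields of a hybrid inflation potential [2]. Their central result is that the heavy field acts as a pressureless fluid coupled to the light one, so that the theory becomes a form of coupled quintessence [3]. Fluid descriptions of this kind underlie the observational studies of this and related models; see, *e.g.*, [4,5].

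The derivation in [1] follows the classic treatment of an oscillating field [6], and assumes homogeneity and a slowly rolling DE field. The sound speed of the perturbations is taken from the uncoupled theory. Formal time averaging has been carried out for linear perturbations of coupled fields [7], and to nonlinear order for a free field [8], but it does not bound the error. The rigorous results known to us concern homogeneous cosmologies [9] or complex fields in Minkowski spacetime [10]. High-frequency limits with dynamical gravity have been established for *massless* waves, which give null dust; see [11] for a review.

In this work, we prove the fluid limit for a massive field with inhomogeneous, dynamical gravity. To our knowledge, this is new even for a constant mass. The main idea is to use the Compton clock of the DM field as the time coordinate, so that the large terms in the equations have constant coefficients. This choice appears to cost a derivative in the Einstein equations, and we construct an energy which avoids the loss. We build on the frame formulation and vacuum energy identity of Fournodavlos and Smulevici [12], and on standard methods for singular limits [13]. Our late-time argument follows the strategy of the future stability theorems [14], but its estimates are uniform in the mass.

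Section II defines the model and Section III gives the conditions on its parameters. The fluid limit is proved in Section IV and applied to perturbations in Section V. Section VI treats the distant future, and Section VII contains our conclusions.

## II. Model

The action and potential of [1] are

$$
S=\int d^4x\sqrt{-g}\left[\tfrac12M_{\rm Pl}^2R-\tfrac12(\partial\phi)^2-\tfrac12(\partial\chi)^2-V\right]+S_{\rm SM},
$$

$$
V=V_0+\tfrac12\mu^2\phi^2+\tfrac12g^2(\phi^2-\phi_c^2)\chi^2+\tfrac14\lambda\chi^4, \tag{1}
$$

where $V_0=\lambda M^4/4$ and $\phi_c=\sqrt\lambda M/g$. The DM field $\chi$ oscillates about zero for $\phi>\phi_c$, and the waterfall transition occurs at $\phi_c$.

We measure fields in units of $M_{\rm Pl}$ and lengths in units of a reference scale $H_*^{-1}$. We treat the larger class of potentials

$$
V=U(\phi)+\frac{f(\phi)^2\chi^2}{2\epsilon^2}+\frac{\eta\,\chi^4}{4\epsilon^3},\qquad \beta\equiv\frac{f'}{f}, \tag{2}
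$$

with $U$ and $f>0$ smooth on an open interval of $\phi$. The *fluid theory* replaces $\chi$ by dust, $T^{\mu\nu}=\rho\, n^\mu n^\nu$, obeying

$$
\nabla_\mu T^{\mu\nu}=-\beta\rho\nabla^\nu\phi,\qquad \Box\phi=U'+\beta\rho . \tag{3}
$$

Space is a periodic box $\mathbb T^3$. Visible matter consists of finitely many barotropic perfect fluids with positive densities and sound speeds $0<c_s<1$, and may also be absent. We write $\|\cdot\|_s$ for the Sobolev norm with $s$ spatial derivatives in $L^2$, and $\partial$ for spatial derivatives.

We use two standard facts [15].

1. In suitable variables $u$, the visible fluids obey a symmetric hyperbolic system, with the connection appearing undifferentiated.
2. Smooth data for the Einstein–scalar–fluid equations that satisfy the constraints have a smooth local development, unique up to diffeomorphisms.

## III. Conditions on model parameters

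For a reference value $\phi_*$, the potential (1) has the form (2) with

$$
f=\frac{\sqrt{\phi^2-\phi_c^2}}{\phi_*},\qquad
\epsilon=\frac{H_*}{g\phi_*},\qquad
\eta=\frac{\lambda M_{\rm Pl}^2H_*}{(g\phi_*)^3}. \tag{4}
$$

The coupling $\beta=\phi/(\phi^2-\phi_c^2)$ reduces to the $1/\phi$ of [1] for $\phi\gg\phi_c$.

We require only that $\epsilon$ be small and that $0\le\eta\le1$. For example, take $g=10^{-7}$ and $\phi_*=10M_{\rm Pl}$, with $H_*$ the expansion rate at equality. Then $\epsilon\sim10^{-49}$ and $\eta\sim10^{-37}\lambda$. We do not require $\beta$ to be small. Below, $C$ and $c$ denote positive constants independent of $\epsilon$ and $\eta$.

## IV. Fluid approximation and dynamics

### A. Equations of motion

We use Gaussian normal coordinates for the metric $f(\phi)^2g_{\mu\nu}$, where $\phi$ is the exact DE field. Thus

$$
ds^2=-N^2dt^2+h_{ab}\,dx^adx^b,\qquad N=1/f(\phi). \tag{5}
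$$

Let $e_0=N^{-1}\partial_t$, and let $e_I=e_I^a\partial_a$ be a Fermi-transported orthonormal spatial frame. Repeated frame indices are summed. We define

$$
K_{IJ}=\langle\nabla_Ie_0,e_J\rangle,\quad K=K_{II},\quad
\gamma_{IJL}=\langle\nabla_Ie_J,e_L\rangle=-\gamma_{ILJ},\quad v_J=\gamma_{LJL},
$$

$$
\Pi=e_0\phi,\quad w_I=e_I\phi,\quad P=e_0\chi,\quad Q=f\chi/\epsilon,\quad Z_I=e_I\chi .
$$

The acceleration of $e_0$ is $a_I=e_I\ln N=-\beta w_I$, and $[e_0,e_I]=a_Ie_0-K_{IJ}e_J$. The exact DM energy density is

$$
\rho=\tfrac12(P^2+Q^2+Z_IZ_I)+V_4,\qquad V_4=\tfrac14\epsilon\eta N^4Q^4 . \tag{6}
$$

The spatial Ricci tensor is $e_L\gamma_{IJL}-e_Iv_J$ plus terms quadratic in $\gamma$. The ADM, Codazzi and matter equations therefore give

$$
e_0\phi=\Pi,\qquad e_0e_I^a=-K_{IJ}e_J^a, \tag{7a}
$$

$$
\begin{aligned}
&e_0K_{IJ}+e_L\gamma_{(IJ)L}-e_{(I}v_{J)}+\beta e_{(I}w_{J)}\\
&\qquad=-KK_{IJ}+(U+\tfrac12Q^2+V_4)\delta_{IJ}+Z_IZ_J+S_{IJ}+q_{IJ},
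\end{aligned} \tag{7b}
$$

$$
e_0\gamma_{IJL}-e_JK_{LI}+e_LK_{JI}=a_JK_{IL}-a_LK_{IJ}-K_{IM}\gamma_{MJL}+\Gamma_{IJL}, \tag{7c}
$$

$$
e_0\Pi-e_Iw_I=(a_I+v_I)w_I-K\Pi-U'-\beta Q^2, \tag{7d}
$$

$$
e_0w_I-e_I\Pi=a_I\Pi-K_{IJ}w_J, \tag{7e}
$$

$$
e_0u+(A^0)^{-1}A^Ie_Iu=S^u(u,K_{IJ},\gamma,a_I). \tag{7f}
$$

The constraints are

$$
e_IK_{IJ}-e_JK=\Gamma_J+\Pi w_J+PZ_J+S_J, \tag{8a}
$$

$$
e_Iv_I=\tfrac12(K^2-K_{IJ}K_{IJ})-U-\tfrac12\Pi^2-\rho-S_0+q . \tag{8b}
$$

We need only the following properties of the abbreviated terms.

- $q$ and $q_{IJ}$ are quadratic forms in $(\gamma,w)$, with coefficients smooth in $\phi$.
- $\Gamma_{IJL}$ and $\Gamma_J$ are the connection terms in the spatial covariant derivatives of $K_{IJ}$. They are bilinear in $\gamma$ and the trace-free part of $K_{IJ}$.
- $S_{IJ}$, $S_J$ and $S_0$ are smooth functions of $u$. The matrices $A^\mu(u)$ are symmetric, with $A^0>0$.

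With $X_I=Ne_I$, the equation of motion of $\chi$ becomes

$$
\begin{aligned}
\partial_tP-X_IZ_I+Q/\epsilon&=N\left[(a_I+v_I)Z_I-KP-\eta N^3Q^3\right],\\
\partial_tQ-P/\epsilon&=N\beta\Pi Q,\\
\partial_tZ_I-X_IP&=N\left[a_IP-K_{IJ}Z_J\right].
\end{aligned} \tag{9}
$$

This is the reason for the choice (5). The only singular terms are a rotation of $(P,Q)$ at the constant rate $1/\epsilon$, which commutes with spatial derivatives. Equations (6) and (9) also give

$$
e_0\rho=-KP^2+\beta\Pi Q^2+e_I(PZ_I)+(2a_I+v_I)PZ_I-K_{IJ}Z_IZ_J. \tag{10}
$$

We collect the field variables and the fluid variables as

$$
W=(\phi,e,K_{IJ},\gamma,\Pi,w,u,P,Q,Z),\qquad Y=(\phi,e,K_{IJ},\gamma,\Pi,w,u,\rho).
$$

By Eq. (3), the dust follows geodesics of $f^2g_{\mu\nu}$. We consider flows orthogonal to the initial slice, which are irrotational. For these, the coordinates (5) are comoving until shell crossing. The fluid theory then consists of Eqs. (7) and (8) with $Q^2\to\rho$, $Z\to0$ and $V_4\to0$, together with $e_0\rho=(\beta\Pi-K)\rho$. After multiplication by $N$, we write it as

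$$
\mathcal L_YY=\mathcal F(Y),\qquad \mathcal C_YY=\mathcal G(Y). \tag{11}
$$

The linear operators $\mathcal L_Y=\partial_t+\mathcal A^a(Y)\partial_a$ and $\mathcal C_Y$ are read off from the left-hand sides of (7) and (8), and $\mathcal L_Y$ acts on $\rho$ as $\partial_t$. Their coefficients depend only on $(\phi,e,u)$.

### B. Energy estimate

The operator $\mathcal L_Y$ is not symmetric. In particular, the term $\beta e_{(I}w_{J)}$ in (7b), which comes from the lapse, has no partner in (7e). We now show that no derivative is lost.

Fix a solution, which supplies the coefficients $X_I$, $\beta$ and $A^\mu$. Let $y$ be any smooth array with the same components and index symmetries as $Y$. In this subsection, $K_{IJ},\gamma,\dots$ denote the components of $y$. Put $F=\mathcal L_Yy$ and $(G_J,G_0)=\mathcal C_Yy$. Integrals are over $d^3x$. The sign $\simeq$ denotes equality up to terms quadratic in the undifferentiated $y$, in which a derivative falls on a coefficient.

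The trace of the $K_{IJ}$ equation, combined with $X_Iv_I=G_0$, gives

$$
\partial_tK=-\beta X_Iw_I+F^K_{II}+2G_0. \tag{12}
$$

Hence $\theta=K+\beta\Pi$ obeys an equation with no spatial derivatives,

$$
\partial_t\theta=F^K_{II}+2G_0+\beta F^\Pi+(\partial_t\beta)\Pi . \tag{13}
$$

Next consider $K_{IJ}\partial_tK_{IJ}+\frac12\gamma_{IJL}\partial_t\gamma_{IJL}$. Its derivative terms are $-X_L(K_{IJ}\gamma_{IJL})$, whose integral is $\simeq0$, and $K_{IJ}(X_Iv_J-\beta X_Iw_J)$. We integrate the latter by parts twice, using one constraint each time:

$$
\begin{aligned}
\int K_{IJ}(X_Iv_J-\beta X_Iw_J)&\simeq-\int(X_JK+G_J)(v_J-\beta w_J)\\
&\simeq\int\left[K(G_0-\beta X_Jw_J)-G_J(v_J-\beta w_J)\right].
\end{aligned}
$$

By (12), the remaining derivative term is the same as the one in $\frac12\partial_tK^2$. Subtracting, we find

$$
\begin{aligned}
&\frac{d}{dt}\,\frac12\int\left(K_{IJ}K_{IJ}-K^2+\tfrac12|\gamma|^2\right)\\
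&\quad\simeq\int\left[K_{IJ}F^K_{IJ}+\tfrac12\gamma\cdot F^\gamma-K(F^K_{II}+G_0)-G_J(v_J-\beta w_J)\right].
\end{aligned} \tag{14}
$$

This quadratic form is indefinite, but $K^2\le2\theta^2+2\beta^2\Pi^2$. For a sufficiently large constant $b$, the energy

$$
\begin{aligned}
E[y]=\frac12\int\Big[&K_{IJ}K_{IJ}-K^2+\tfrac12|\gamma|^2+b\,\theta^2+b^2(\Pi^2+|w|^2)\\
&+b^3\rho^2+|e|^2+\phi^2+u\cdot A^0u\Big]
\end{aligned} \tag{15}
$$

is therefore equivalent to $\|y\|_0^2$. The equations for $(\Pi,w)$ and $u$ are symmetric hyperbolic, and those for $\rho$, $e$ and $\phi$ contain no spatial derivatives. We arrive at

$$
\frac{dE}{dt}\le C\|y\|_0\left(\|y\|_0+\|\mathcal L_Yy\|_0+\|\mathcal C_Yy\|_0\right). \tag{16}
$$

The constant depends on the spatial $C^1$ norm of the solution and on a compact set containing its values of $(\phi,u)$. These also bound $\partial_t\beta$ and $\partial_tA^0$, by (7a) and (7f).

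The same inequality holds for the operator on the left of (9), with the energy $E_\chi=\frac12\int(P^2+Q^2+|Z|^2)$. The terms of order $1/\epsilon$ cancel exactly in $dE_\chi/dt$.

### C. Bounds uniform in the mass

For $1\le|\alpha|\le n$ and a smooth function $J$, the Moser inequalities [16] give

$$
\|\partial^\alpha J(W)\|_0+\|[\partial^\alpha,J(W)]\partial W\|_0\le C\|\partial W\|_{n-1},
$$

with $C$ controlled by $\|W\|_{C^1}$. For $s\ge3$, the norm $\|\cdot\|_s$ is an algebra norm and controls $C^1$. Moreover, $\|[\partial^\alpha,J]\partial y\|_0\le C\|\partial J\|_{s-1}\|y\|_s$ for $|\alpha|\le s$.

Apply $\partial^\alpha$ to Eqs. (7)–(9), regarding $\rho$ in (8b) as the function (6) of $W$. Use (16) without the $\rho$ component, together with its analogue for $E_\chi$. Gronwall's inequality yields

$$
\|\partial W(t)\|_{n-1}\le C_ne^{C_nt}\,\|\partial W(0)\|_{n-1}\qquad\text{for every } n\ge1. \tag{17}
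$$

This holds as long as $W$ is bounded in $C^1$ and $(\phi,u)$ stays in a compact part of its allowed range.

Under the same conditions, the solution continues past any finite time. Indeed, (17) and the equations bound all space and time derivatives at fixed $\epsilon$. The frame stays invertible because $\partial_t\ln|\det e|=-NK$. The solution thus extends smoothly to the final slice, where it satisfies the constraints. We take a local development of these data and construct the coordinates (5) near that compact slice. The two pieces join smoothly, since (7) and (9) determine all time derivatives there.

### D. Removing the oscillations

Let $\bar Y$ be a smooth solution of the fluid theory on $[0,T]\times\mathbb T^3$. Fix $s\ge3$ and $R>0$. Consider smooth two-field data which satisfy the constraints and

$$
\|W(0)\|_{s+2}\le R,\qquad \delta\equiv\epsilon+\|Y(0)-\bar Y(0)\|_s\le\delta_0 . \tag{18}
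$$

Choose $r>0$ so that $\|Y-\bar Y\|_s\le r$ confines $(\phi,u)$ to a compact allowed set. We work on the largest subinterval of $[0,T]$, starting at $0$, on which the two-field solution exists and obeys this bound.

By (6), $P$, $Q$ and $Z$ are pointwise bounded on this interval, so $\|Q^3\|_s\le C\|Q\|_s$. All other terms in (9) are linear in $(P,Q,Z)$, with coefficients bounded in $\|\cdot\|_s$. The estimate for $E_\chi$ then gives $\|(P,Q,Z)\|_s\le C$. Hence $W$ is bounded in $C^1$, and (17) gives $\|W\|_{s+2}\le C$. Since $Z_I=\epsilon\,e_I(NQ)$ identically, we obtain

$$
\|Z\|_{s+1}+\|V_4\|_{s+1}\le C\epsilon . \tag{19}
$$

Put $\Delta=\frac12(Q^2-P^2)$. With remainders measured in $\|\cdot\|_s$, we have $Q^2=\rho+\Delta+O(\epsilon)$ and $P^2=\rho-\Delta+O(\epsilon)$. Equations (7), (8) and (10) become

$$
\mathcal L_YY=\mathcal F(Y)+B(Y)\Delta+O(\epsilon),\qquad \mathcal C_YY=\mathcal G(Y)+O(\epsilon),
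$$

where the nonzero components of $B$ are

$$
B^K_{IJ}=\tfrac12N\delta_{IJ},\qquad B^\Pi=-N\beta,\qquad B^\rho=N(K+\beta\Pi).
$$

The term $\Delta$ is of order one. However, Eq. (9) shows that it is nearly a time derivative:

$$
\Delta=-\tfrac{\epsilon}{2}\,\partial_t(PQ)+O(\epsilon). \tag{20}
$$

We therefore define

$$
\hat Y=Y+\tfrac\epsilon2PQ\,B(Y). \tag{21}
$$

This leaves $(\phi,e,u)$, and hence the operators, unchanged. The correction is $O(\epsilon)$ in $\|\cdot\|_{s+1}$, and $\partial_tB(Y)$ is bounded in $\|\cdot\|_s$ by (7). Consequently,

$$
\mathcal L_Y\hat Y=\mathcal F(\hat Y)+O(\epsilon),\qquad \mathcal C_Y\hat Y=\mathcal G(\hat Y)+O(\epsilon). \tag{22}
$$

The difference $y=\hat Y-\bar Y$ satisfies

$$
\mathcal L_Yy=\mathcal F(\hat Y)-\mathcal F(\bar Y)-\big[\mathcal A^a(\hat Y)-\mathcal A^a(\bar Y)\big]\partial_a\bar Y+O(\epsilon),
$$

and there is an equation of the same form for $\mathcal C_Yy$. Both right-hand sides are bounded in $\|\cdot\|_s$ by $C(\|y\|_s+\epsilon)$. Applying (16) to $\partial^\alpha y$ for $|\alpha|\le s$, we find

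$$
\|y(t)\|_s\le C\left(\|y(0)\|_s+\epsilon t\right). \tag{23}
$$

Thus $\|Y-\bar Y\|_s\le C\delta$, which is less than $r/2$ if $\delta_0$ is small. By continuity and the continuation argument, our interval is all of $[0,T]$. We have proved the main result.

**Theorem 1.** *For every smooth fluid solution $\bar Y$ on $[0,T]\times\mathbb T^3$, every $s\ge3$ and every $R$, there are constants $\delta_0,C>0$ with the following property. Smooth two-field data obeying the constraints and (18) have a smooth development on all of $[0,T]$, and*

$$
\sup_{0\le t\le T}\|Y(t)-\bar Y(t)\|_s\le C\left(\epsilon+\|Y(0)-\bar Y(0)\|_s\right). \tag{24}
$$

The constants involve $f$ and $U$ only through bounds on $1/f$ and on finitely many derivatives near the range of $\bar\phi$. They are therefore uniform as $\phi_c\to0$.

Every such fluid solution with $\bar\rho>0$ is realised by the two-field theory. Keep its geometric, DE and visible data, and set

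$$
\chi=0,\qquad P=\sqrt{2\bar\rho}\qquad\text{at } t=0. \tag{25}
$$

Then $Y(0)=\bar Y(0)$, the constraints hold exactly, and the error is $O(\epsilon)$ in every Sobolev norm.

The rate in (24) is optimal. For the data (25), Eq. (9) gives $PQ=\bar\rho+O(\epsilon)$ at $t=\pi\epsilon/4$, while (23) gives $y=O(\epsilon^2)$ at that time. By (21),

$$
K-\bar K=-\tfrac34\,\epsilon\,\bar N\bar\rho+O(\epsilon^2).
$$

This is the familiar oscillation of the gravitational field sourced by scalar DM [17].

## V. Cosmological perturbations

Theorem 1 controls the whole DM energy–momentum tensor. Its momentum density, of magnitude $|PZ|$, is $O(\epsilon)$ by (19). The DM therefore moves with the observers $e_0$, whose acceleration $-\beta w_I$ is the fifth force. Its stress is $-\Delta\,\delta_{IJ}+O(\epsilon)$, and the time integral of $\Delta$ is $O(\epsilon)$ by (20). The limit has no pressure or anisotropic stress, whatever the density contrast.

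Linearising the limit (3) in Newtonian gauge, with primes now denoting conformal time derivatives, gives the usual equations

$$
\delta_\chi'=-\theta_\chi+3\Phi'+(\beta\,\delta\phi)',\qquad
\theta_\chi'=-(\mathcal H+\beta\phi')\theta_\chi+k^2(\Psi+\beta\,\delta\phi).
$$

The vanishing sound speed adopted in [1] is thus a consequence of the coupled theory, at any coupling strength. This statement concerns fixed scales as $\epsilon\to0$. It does not cover the Jeans scale, which shrinks in that limit.

## VI. Late-time phenomenology

Refs. [1,4] describe DE domination as a transient epoch, which ends when the fields fall to the true minimum. Their calculations neglect $\mu$. We show that the transition does not occur in that case. From now on, $U=V_0\equiv3H_\infty^2>0$.

### A. Background evolution

Consider an expanding, flat FLRW fluid solution of the hybrid model. We allow any visible matter with pressure between zero and its energy density. As in [1], $\phi$ starts at rest. Dots denote cosmic time derivatives and $a$ is the scale factor. The field equations give

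$$
\frac{d(a^3\dot\phi)}{d\tau}=-\beta\rho a^3,\qquad \frac{d(a^3H)}{d\tau}\ge\tfrac12\rho a^3,\qquad -2\dot H\ge\rho,\qquad H\ge H_\infty ,
$$

where $d\tau=N\,dt$. Hence $\phi$ decreases and $\beta$ increases, and the first two relations imply $|\dot\phi|\le2\beta H$. Integrating $\ddot\phi+3H\dot\phi=-\beta\rho$ from the present time, labelled $0$, we obtain

$$
3H_\infty(\phi_0-\phi)\le|\dot\phi_0|+2\beta(\phi)(H_0-H_\infty)\le2\beta(\phi)(2H_0-H_\infty).
$$

Suppose that $V_0/(3H_0^2)\ge0.64$ and $\phi_0>\phi_c+2$. Since $\beta\le1/(\phi-\phi_c)$, the inequality gives $(\phi_0-\phi)(\phi-\phi_c)\le1$. The field can therefore never reach $\phi_0-1$, and at all future times

$$
\phi_0-\phi\le\frac{1}{\phi_0-\phi_c-1}. \tag{26}
$$

It follows that $\phi\to\phi_\infty>\phi_c$ and $\rho\propto f/a^3\to0$. The equations of motion then give $\dot\phi\to0$ and $H\to H_\infty$.

As an example, take the Planck+DESI+SH0ES best fit of [4], which has $\phi_i=16.92M_{\rm Pl}$ and $\Omega_m\approx0.28$. Start at $z_i=10^{14}$ as in [1], with $\phi_c$ negligible. The bound $|\dot\phi|\le2H/\phi$ gives $\phi_i^2-\phi_0^2\le4\ln(1+z_i)$, so $\phi_0>12.5M_{\rm Pl}$. By (26), the field moves by less than $0.09M_{\rm Pl}$ over the entire future.

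### B. Nonlinear perturbations

Oscillations or inhomogeneities might still trigger the waterfall over an infinite time. We now exclude this for the dark sector without visible matter.

Let $\bar Y$ be a flat FLRW fluid solution with the asymptotics just found. Put $n=s+2$, and consider smooth two-field data obeying the constraints and

$$
\epsilon+\|Y(0)-\bar Y(0)\|_s+\|\partial W(0)\|_{n-1}\le\delta_1 . \tag{27}
$$

Write $K_{IJ}=H_\infty\delta_{IJ}+\kappa_{IJ}$ and $\kappa=\kappa_{II}$, and define

$$
\xi=(e,\kappa_{IJ},\gamma,\Pi,w,P,Q,Z),\qquad \sigma=\|\xi\|_n+\|\phi-\phi_\infty\|_n .
$$

By Theorem 1 and Eqs. (6) and (17), we can make $\sigma(T)$ arbitrarily small by choosing first $T$ large and then $\delta_1$ small.

**Decay.** The right-hand sides of (7)–(9) vanish at $\xi=0$ for every $\phi$. In the notation of Section IV B, their linear parts are $NH_\infty$ times

$$
\begin{gathered}
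F^K_{IJ}:\,-3\kappa_{IJ}-\kappa\delta_{IJ},\qquad
F^\gamma_{IJL}:\,-\gamma_{IJL}-\beta w_J\delta_{IL}+\beta w_L\delta_{IJ},\\
F^\Pi:\,-3\Pi,\quad F^w:\,-w,\quad F^e:\,-e,\quad F^P:\,-3P,\quad F^Z:\,-Z,\quad G_0:\,2\kappa .
\end{gathered}
$$

There is no linear term in $F^Q$ or $G_J$.

Apply $\partial^\alpha$ with $|\alpha|\le n$, and use (15) without its $\rho$, $\phi$ and $u$ terms. The nonlinear terms and commutators contribute $O(\sigma\|\xi\|_n^2)$. So do the terms hidden in $\simeq$, because $\partial X$, $X_I\beta$ and $\partial_t\beta$ are $O(\|\xi\|_n)$. Suppressing $\partial^\alpha$ on each variable, and writing $\theta=\kappa+\beta\Pi$, we find from (13) and (14) that

$$
\begin{aligned}
\frac{dE}{dt}=-H_\infty\int N\Big[&3\kappa_{IJ}\kappa_{IJ}-3\kappa^2+\tfrac12|\gamma|^2+\beta v_Iw_I+|e|^2\\
&+b(2\theta^2+\beta\theta\Pi)+b^2(3\Pi^2+|w|^2)\Big]+O(\sigma\|\xi\|_n^2).
\end{aligned} \tag{28}
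$$

The bracket is positive definite for large $b$, by $\kappa^2\le2\theta^2+2\beta^2\Pi^2$ and Young's inequality.

The variable $Q$ has no damping term of its own. To control it, we use the identity $\epsilon X_IQ=Z_I+\epsilon N\beta w_IQ$. This implies $\epsilon X_I\partial^\alpha Q=\partial^\alpha Z_I+O(\|\xi\|_n^2)$ in $L^2$. Equation (9) and one integration by parts then give

$$
\frac{d}{dt}\,\epsilon\int PQ=\int(P^2-Q^2-|Z|^2)+O\big((\epsilon+\sigma)\|\xi\|_n^2\big).
$$

Let $\nu>0$ be a constant lower bound for $NH_\infty$ near $\phi_\infty$. Then

$$
\frac{d}{dt}\left(E_\chi+\nu\epsilon\int PQ\right)\le-\nu\int(2P^2+Q^2+2|Z|^2)+O\big((\epsilon+\sigma)\|\xi\|_n^2\big). \tag{29}
$$

For small $\epsilon$, the sum of the energies in (28) and (29) over $\alpha$ is equivalent to $\|\xi\|_n^2$. As long as $\sigma$ stays below a fixed small threshold, we therefore have

$$
\|\xi(t)\|_n\le C\sigma(T)\,e^{-c(t-T)} . \tag{30}
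$$

Integrating $\partial_t\phi=N\Pi$ gives $\sigma(t)\le C\sigma(T)$. If $\sigma(T)$ is small enough, the threshold is never reached. By Section IV C, the solution exists for all $t$.

**The error for all times.** Take smooth fluid data that satisfy the constraints and are close to $\bar Y(0)$ in $\|\cdot\|_n$. Form two-field data from them as in (25), for two values $\epsilon'\le\epsilon$ with the same $f$, $U$ and $\eta$. Both solutions obey (27). The argument leading to (23) shows that their corrected variables differ by $O(\epsilon)$ on $[0,T]$.

For $t\ge T$, every remainder in (22) contains a factor of $\xi$ or its spatial derivatives. The remainders are thus $O(\epsilon e^{-ct})$. Let $d$ be the $\|\cdot\|_s$ norm of the difference in $\phi$. Let $D^2$ be the energy (15) of the difference in the other components of $\hat Y$, summed over $|\alpha|\le s$.

The linear terms are those used in (28), with the following additions from $\rho$:

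$$
F^K_{IJ}:\ \tfrac12N\rho\,\delta_{IJ},\qquad F^\Pi:\ -N\beta\rho,\qquad G_0:\ -N\rho,\qquad F^\rho:\ -3NH_\infty\rho .
$$

For large $b$, the new cross terms are absorbed by the damping term $3b^3\rho^2$ and the bracket in (28). Commutators with the linear terms are absorbed because $\sigma$ is small. Every other term, including each term containing the difference in $\phi$, has a factor that decays by (30). Therefore

$$
\partial_tD\le-cD+Ce^{-ct}(D+d+\epsilon),\qquad
\partial_td\le C_1D+Ce^{-ct}(d+\epsilon).
$$

Gronwall's inequality for $D+(c/C_1)d$ now gives $D+d\le C\epsilon$ for all $t$.

The solutions $Y$ thus form a Cauchy family as $\epsilon\to0$, uniformly in time. Their limit is smooth by (17) and solves (11) by (22). The identities defining $\gamma$ and $w$ also pass to the limit, so it is a solution of the fluid theory. We have proved the following.

**Theorem 2.** *Let $U=V_0>0$, with no visible matter. Let $\bar Y$ be a flat FLRW fluid solution with the asymptotics of Section VI A, and let $s\ge3$. There is a $\delta_1>0$ such that:*

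*(i) Smooth two-field data obeying the constraints and (27) have a smooth development for all $t\ge0$. The field $\phi$ stays bounded away from $\phi_c$, and $K_{IJ}\to H_\infty\delta_{IJ}$ exponentially fast.*

*(ii) Smooth fluid data obeying the constraints and sufficiently close to $\bar Y(0)$ in $\|\cdot\|_{s+2}$ have a global development $Y_{\rm fluid}$. For small $\epsilon$, the two-field solution built from them as in (25) satisfies*

$$
\sup_{t\ge0}\|Y(t)-Y_{\rm fluid}(t)\|_s\le C\epsilon .
$$

The lapse is bounded below, so infinite $t$ corresponds to infinite proper time.

## VII. Conclusions

We have derived the coupled fluid description of the hybrid dark sector from the full Einstein and scalar field equations. Two consequences for the picture of [1] stand out.

- **The fluid description needs a heavy DM field, but not a super-Planckian DE field.** It holds for inhomogeneous irrotational flows of any amplitude, at any coupling and for any smooth positive mass function. The error is of order $H_*/m_\chi$. Large values of $\phi$ are still required to keep the fifth force within observational limits.

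- **The interaction alone does not end the accelerated expansion.** For $\mu=0$, Eq. (26) bounds the remaining motion of the background field. Theorem 2 shows that, in the dark sector, small inhomogeneities and the exact oscillations do not change this outcome. In this regime, a classical waterfall requires a bare potential for $\phi$, such as the $\mu^2$ term.

The results are classical, and we have not evaluated the constants numerically. Theorem 1 applies while the fluid solution is smooth, so it stops before shell crossing, and it does not include free-streaming species. Theorem 2 omits visible matter. The main open question is whether the limit continues beyond shell crossing, where a Vlasov description with a $\phi$-dependent mass is expected.

## References

[1] C. van de Bruck, G. Poulot and E. M. Teixeira, arXiv:2211.13653.

[2] A. D. Linde, Phys. Rev. D **49**, 748 (1994).

[3] C. Wetterich, Astron. Astrophys. **301**, 321 (1995); L. Amendola, Phys. Rev. D **62**, 043511 (2000).

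[4] E. M. Teixeira, G. Poulot, C. van de Bruck, E. Di Valentino and V. Poulin, arXiv:2412.14139.

[5] M. Costa, C. Creque-Sarbinowski, O. Simon and Z. J. Weiner, arXiv:2510.00098; K. R. de O. Pompeu, J. Rebouças and R. Rosenfeld, arXiv:2608.23712.

[6] M. S. Turner, Phys. Rev. D **28**, 1243 (1983).

[7] J. Beyer and C. Wetterich, arXiv:1407.0141; G. Poulot *et al.*, arXiv:2404.10524.

[8] H. Noh, J. Hwang and C.-G. Park, arXiv:1707.08568.

[9] D. Fajman, G. Heißel and J. W. Jang, arXiv:2006.12844; G. Leon, A. Kozak and C. Michea, arXiv:2604.11987.

[10] T. Salvi, arXiv:2407.08066 and arXiv:2502.06622.

[11] C. Huneau and J. Luk, arXiv:2404.07659.

[12] G. Fournodavlos and J. Smulevici, arXiv:2006.01498.

[13] S. Klainerman and A. Majda, Commun. Pure Appl. Math. **34**, 481 (1981); S. Schochet, J. Differ. Equ. **114**, 476 (1994). For a phase adapted to the exact solution, see E. Grenier, Proc. Amer. Math. Soc. **126**, 523 (1998).

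[14] H. Ringström, Invent. Math. **173**, 123 (2008); M. Hadžić and J. Speck, arXiv:1309.3502; G. Fournodavlos, arXiv:2104.03771.

[15] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009); H. Friedrich and A. D. Rendall, arXiv:gr-qc/0002074.

[16] M. E. Taylor, *Partial Differential Equations III* (Springer, 1996), Chapter 13.

[17] A. Khmelnitsky and V. Rubakov, JCAP **02** (2014) 019.
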